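# Contrast source inversion with data continuation converges globally to exact solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Zhang and Zhang proved that ℓ¹-regularized versions of contrast source inversion (CSI) and of the subspace-based optimization method (SOM) converge to ε-stationary points. We study the same discrete inverse medium problem, at any fixed frequency and on any sufficiently fine mesh. We give variants of CSI and SOM, with the same order of cost per iteration, that converge to an exact solution of the state and data equations once the data are symmetrized by reciprocity. This holds for almost all data and almost every initial contrast, with no smallness or boundedness assumption. We also prove convergence rates and an error estimate that is linear in the noise level. Finally, we show that the original functionals have no spurious local minimizers. If noise violates reciprocity, they have no local minimizers at all, and the original methods fail to converge from a nonempty open set of starting points.

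## 1. Introduction

### Known results

CSI [1] and SOM [2] minimize a sum $F$ of squared state and data residuals. They alternate a Polak–Ribière step in the contrast sources with an exact step in the contrast.

The strongest convergence theorem that we know for such methods is due to Hu, Zhang and Zhang [3, Section 5]. They add ℓ¹ proximal terms with weights $\gamma,\beta>0$. They prove that the iterates converge to a point with $\|\nabla F\|_\infty\le\varepsilon$, where $\varepsilon$ is comparable to $\max(\gamma,\beta)$. The theorem does not assert that the residual at the limit is small. Three questions are left open in [3]:

- convergence rates;
- error estimates in terms of the noise level;
- convergence of the original methods.

The neighbouring results are as follows.

- Nonsquared proximal terms are known in optimization as dry friction [4,5]. The guarantees there concern criticality.
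- Squared proximal terms give convergence to a critical point if the iterates are assumed bounded [6].
- Newton-type methods have local guarantees [7,8].
- For unknowns in a known compact finite-dimensional set, with enough measurements for Lipschitz stability, a lattice search followed by a local iteration converges globally [9].
- For a related penalty functional with a real coefficient, spurious local minimizers do occur [10].

### What is new

**Theorem 1** improves the conclusion of [3] for CSI and SOM from an ε-stationary point to a global minimizer with zero residual, for generic data and starting points. It also gives rates and a noise estimate.

**Theorem 2** answers the convergence question for the original methods, as formulated in [3], in the negative. It also shows that Theorem 1 cannot be obtained by letting $\varepsilon\to0$ in [3].

Several ideas are borrowed. That a generic real path avoids a complex discriminant is the principle of parameter homotopy [11]. Lemma 5 is in the spirit of the Malgrange–Rabier condition at infinity [12]. Lemma 7 is the usual Łojasiewicz length argument, as in [6]. The role of reciprocity in prescribing finitely many far-field values appears in [13].

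The main new step is to show that a single CSI sweep per continuation step keeps the iterates bounded, although the solution sets may be unbounded and singular.

## 2. Setting and results

### The discrete problem

We use the discretization of [3]. Fix $n\in\{2,3\}$, a wave number $\kappa>0$, distinct incident directions $d_1,\dots,d_J$, and distinct observation directions $\hat x_1,\dots,\hat x_Q$. The nodes $x_1,\dots,x_M\in h\mathbb Z^n$ lie in a fixed bounded set and include all lattice points of a fixed open cube $\Omega$. Put

$$\Phi(x)=\tfrac{i\kappa^2}{4}H_0^{(1)}(\kappa|x|)\quad(n=2),\qquad \Phi(x)=\frac{\kappa^2e^{i\kappa|x|}}{4\pi|x|}\quad(n=3).$$

The symmetric matrix $T$ has zero diagonal and off-diagonal entries $h^n\Phi(x_\ell-x_{\ell'})$. For a direction $a$, let $e_a=(e^{i\kappa a\cdot x_\ell})_\ell$. The far-field matrix $S$ is given by $(S\omega)_q=\theta h^ne_{-\hat x_q}^\top\omega$, with a constant $\theta\ne0$.

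Write $D_m=\operatorname{diag}(m)$, and $\odot$ for the entrywise product. For a contrast $m\in\mathbb C^M$ and data $y=(y_j)\in\mathbb C^{JQ}$, the state and data equations are

$$\omega_j=m\odot u_j\quad\text{with }u_j:=e_{d_j}+T\omega_j,\qquad\qquad S\omega_j=y_j. \tag{1}$$

Call $m$ *nonresonant* if $I-D_mT$ is invertible. The state equations then determine the $\omega_j$, and we put $\mathcal F(m)=(S\omega_j)_j$.

Both methods write $\omega_j=By_j+V\alpha_j$.

- For CSI, $B=0$ and $V=I$.
- For SOM, take the singular value decomposition $S=\sum\lambda_k\mathsf u_k\mathsf v_k^*$ and $L\le\operatorname{rank}S$. Then $B=\sum_{k\le L}\lambda_k^{-1}\mathsf v_k\mathsf u_k^*$ and $V=(\mathsf v_{L+1},\dots,\mathsf v_M)$.

In both cases $BS+VV^*=I$. With $z=(\alpha_1,\dots,\alpha_J,m)$ and fixed positive weights, define

$$G(z,y)=\Big(\sqrt{\eta_{s,j}}\,(m\odot u_j-\omega_j),\ \sqrt{\eta_{d,j}}\,(S\omega_j-y_j)\Big)_j,\qquad E=\|G\|^2 .$$

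For measured data $f$, the functional of [3] is $F=E(\cdot,f)$. The map $G$ is a complex polynomial of degree two. It is affine in $(\alpha,y)$ for fixed $m$, and affine in $m$ for fixed $(\alpha,y)$.

Gradients are real gradients written as complex vectors. The data space has the norm $\|y\|^2=\sum_j\eta_{d,j}\|y_j\|_2^2$.

The *reciprocity subspace* $\mathcal Y\subset\mathbb C^{JQ}$ consists of those $y$ for which $y_{jq}$ depends only on the unordered pair $\{d_j,-\hat x_q\}$. All solutions of the state equations produce data in $\mathcal Y$ (Lemma 4). Let $f^\sharp$ be the orthogonal projection of $f$ onto $\mathcal Y$, which takes weighted averages of reciprocal entries. In the experiments of [3], $\dim\mathcal Y=136$ and $JQ=256$.

We use two conditions on the mesh.

- **(R)** $\mathcal F'(m)$ has rank $\dim\mathcal Y$ at some nonresonant $m$.
- **(U)** If $\phi\in\mathbb C^M$ and $T\phi+S^\top c$ both vanish outside the same set of at most $JQ+1$ nodes, then $\phi=0$ and $c=0$.

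By Proposition 3 below, both hold when $h$ is sufficiently small. Small $h$ is also a standing assumption in [3].

### The algorithm

Fix any $\mu>0$ and $\sigma\in(0,1)$. A **sweep** with data $y$ maps $z$ to $z^+$ as follows. Put $b=1+\|z\|^2$.

1. For each $j$, let $g_j=\nabla_{\alpha_j}E(z,y)$ and form the Polak–Ribière direction
$$v_j=g_j+\frac{\operatorname{Re}\,g_j^*(g_j-g_j^{\rm old})}{\|g_j^{\rm old}\|^2}\,v_j^{\rm old}.$$
If this is undefined, or if $|v_j^*g_j|\le\sigma\|v_j\|\|g_j\|$, set $v_j=g_j$. Let $\alpha_j^+$ minimize $E+\mu b\|\alpha_j^+-\alpha_j\|^2$ over $\alpha_j+\mathbb Cv_j$.
2. Let $m^+$ minimize $E(\alpha^+,m^+,y)+\mu b\|m^+-m\|^2$.

Both steps are explicit. With $A_j=\partial_{\alpha_j}G(z,y)$,

$$\alpha_j^+=\alpha_j-\frac{v_j^*g_j}{2(\|A_jv_j\|^2+\mu b\|v_j\|^2)}\,v_j,\qquad 
m_\ell^+=\frac{\sum_j\eta_{s,j}\overline{u^+_{j\ell}}\,\omega^+_{j\ell}+\mu b\,m_\ell}{\sum_j\eta_{s,j}|u^+_{j\ell}|^2+\mu b}, \tag{2}$$

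where $\alpha_j^+=\alpha_j$ if $v_j=0$. A sweep therefore has the same order of cost as an ordinary CSI or SOM iteration.

Suppose $G(z^0,y^0)=0$, and let $K\ge1$ be an integer. The **$K$-run** from $(z^0,y^0)$ toward $y^*$ is the infinite sequence

$$y^k=y^0+\min(k/K,1)(y^*-y^0),\qquad z^{k+1}=\text{sweep of }z^k\text{ with data }y^{k+1}.$$

Write $E_k=E(z^k,y^k)$.

> **Algorithm.** Choose a nonresonant $m^0$ and solve the state equations once. Put $y^0=\mathcal F(m^0)$ and $\alpha_j^0=V^*\omega_j^0$, so that $G(z^0,y^0)=0$. Starting with $K=1$, perform the $K$-run toward $f^\sharp$. Whenever $\|z^k\|+kE_k>K$, double $K$ and restart from $(z^0,y^0)$.

### Results

**Theorem 1.** Assume (R). There is a nonzero polynomial $\Delta$ on $\mathcal Y$, independent of $f,m^0,\mu,\sigma$, with the following properties. Call a nonresonant $m^0$ *admissible for* $y\in\mathcal Y$ if $\Delta$ has no zero on the segment $[\mathcal F(m^0),y]$.

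**(a) Genericity.** If $\Delta(y)\ne0$, the contrasts admissible for $y$ form an open set of full measure in $\mathbb C^M$. We have $\Delta(f^\sharp)\neq0$ for almost every $f$. We also have $\Delta(\mathcal F(m^\dagger))\ne0$ for almost every $m^\dagger\in\mathbb C^M$ and for almost every $m^\dagger\in\mathbb R^M$.

**(b) Convergence to an exact solution.** Let $m^0$ be admissible for $f^\sharp$. Then the algorithm restarts only finitely often. Its final run has finite length and converges to a point $z^*=(\alpha^*,m^*)$ with
$$G(z^*,f^\sharp)=0 .$$
Thus the limit solves the state equations exactly. Among all solutions of the state equations, it globally minimizes the misfit $\|(S\omega_j)_j-f\|$.

**(c) Rates.** In the situation of (b), for $\tau\in(0,1]$ the algorithm reaches $E(z^k,f^\sharp)\le\tau$ within $O(1/\tau)$ sweeps, counting all restarts. In the final run, $\|z^k-z^*\|=O(k^{-a})$ for some $a>0$. If $m^*$ is nonresonant, then $\mathcal F(m^*)=f^\sharp$ and the convergence is R-linear.

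**(d) Noise.** Let $f^\dagger=\mathcal F(m^\dagger)$, and let $m^0$ be admissible for $f^\dagger$. There are $\delta_0,C>0$ such that, for every $f$ with $\|f-f^\dagger\|\le\delta\le\delta_0$, part (b) applies and
$$\operatorname{dist}\big(z^*,\{z:G(z,f^\dagger)=0\}\big)\le C\delta .$$

Section 6 also gives a more expensive variant whose limit is always nonresonant.

By the *original methods* we mean CSI and SOM with constant weights, as in [3]. They repeat the sweep with $y=f$ and $\mu=0$, without the angle test.

**Theorem 2.** Assume (U), and let $f$ be arbitrary.

**(a)** Every stationary point of $F$ with positive semidefinite Hessian satisfies $F=0$.

**(b)** If $f\notin\mathcal Y$, then $F$ has no local minimizer. There is then a nonempty open set of starting points from which the original method does not converge. From each of these points, the limits of the ℓ¹-regularized method of [3] tend to infinity as $\gamma,\beta\to0$.

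If $\mathcal Y\ne\mathbb C^{JQ}$, part (b) applies to almost every noise vector, however small.

**Proposition 3.** There is $h_0>0$ such that (R) and (U) hold for all $h<h_0$.

## 3. Reciprocity and the mesh conditions

**Lemma 4.** If $\omega_j=m\odot u_j$ for all $j$, then $(S\omega_j)_j\in\mathcal Y$. This includes resonant $m$.

*Proof.* The expression
$$e_{d_{j'}}^\top\omega_j=u_{j'}^\top D_mu_j-\omega_{j'}^\top T\omega_j$$
is symmetric in $j,j'$. If $d_{j'}=-\hat x_q$ and $d_j=-\hat x_{q'}$, this symmetry says that $(S\omega_j)_q=(S\omega_{j'})_{q'}$. ∎

### Proof of Proposition 3: condition (R)

Put $u_a=(I-TD_m)^{-1}e_a$. We have $\mathcal F(m)_{jq}=\theta h^ne_{-\hat x_q}^\top D_m(I-TD_m)^{-1}e_{d_j}$. Differentiation gives

$$\partial\mathcal F_{jq}/\partial m_\ell=\theta h^n(u_{d_j})_\ell\,(u_{-\hat x_q})_\ell .$$

Let $\mathcal D=\{d_j\}\cup\{-\hat x_q\}$ and $s=|\mathcal D|$. It suffices to find a nonresonant $m$ for which the products $u_a\odot u_{a'}$, indexed by unordered pairs from $\mathcal D$, are linearly independent.

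Distinct plane waves are linearly independent on $\Omega$. Hence there are $\xi_1,\dots,\xi_s\in\Omega$ for which $P=(e^{i\kappa a\cdot\xi_i})_{i,a}$ is invertible. Let $H$ have zero diagonal and off-diagonal entries $\Phi(\xi_i-\xi_k)$. Choose $t\ne0$ with $I-tH$ invertible, and put

$$C=t(I-tH)^{-1}P,\qquad U_a(x)=e^{i\kappa a\cdot x}+\sum_iC_{ia}\Phi(x-\xi_i).$$

*Claim: the products $U_aU_{a'}$ are linearly independent on $\Omega\setminus\{\xi_1,\dots,\xi_s\}$.*

Since $C$ is invertible, the span of the $U_a$ has a basis $W_i=\Phi(\cdot-\xi_i)+\text{(entire function)}$. It suffices to prove the claim for this basis.

Suppose $\sum c_{ik}W_iW_k=0$ with $c$ symmetric, and fix $i$. Near $\xi_i$ the relation reads
$$c_{ii}W_i^2+P_1W_i+P_0=0,\qquad P_1=2\sum_{k\ne i}c_{ik}W_k,$$
where $P_0$ and $P_1$ are analytic at $\xi_i$. Since $|W_i|\to\infty$ there, $c_{ii}=0$.

Suppose $P_1\not\equiv0$, and choose a line $\xi_i+r\nu$ on which it is not identically zero. Then $\Phi(r\nu)$ agrees, for small real $r\ne0$, with a meromorphic function of $r$. This is impossible, because $\Phi(r\nu)$ is asymptotic to a nonzero multiple of $\log|r|$ or of $1/|r|$ as $r\to0$ from both sides.

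So $P_1\equiv0$. By analytic continuation, its singularities at the other points $\xi_k$ give $c_{ik}=0$. This proves the claim.

By the claim, there are further points $x'_l\in\Omega$, $1\le l\le s(s+1)/2$, for which the matrix $(U_aU_{a'}(x'_l))$ is invertible. All the invertibility conditions persist under small movements of the points. For all small $h$ we may therefore take the $\xi_i$ and $x'_l$ to be distinct nodes.

Put $m=th^{-n}$ at the $\xi_i$ and $m=0$ elsewhere. Then $I-TD_m$ is block triangular with diagonal blocks $I-tH$ and $I$, so $m$ is nonresonant. Also, $u_a$ takes the value $U_a(x'_l)$ at the node $x'_l$. This proves (R).

### Proof of Proposition 3: condition (U)

We use Gabrielov's uniform finiteness theorem (see [14]) in the following form. Let $\psi(a,t)$ be real analytic near $A\times[0,1]$, with $A$ compact. Then there is $Z$ such that each $\psi(a,\cdot)$, $a\in A$, either vanishes identically or has at most $Z$ zeros in $[0,1]$.

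Let $s=JQ+1$. Fix $s+1$ disjoint closed axis-parallel cubes in $\Omega$, with mutual distances greater than $2\varrho>0$. A set $\Sigma$ of at most $s$ nodes has distance at least $\varrho$ from one of these cubes, say $\Omega_0$.

Suppose that $\phi$ and $T\phi+S^\top c$ vanish outside $\Sigma$, and that $\|(\phi,c)\|=1$. Then
$$w(x)=\sum_{x_\ell\in\Sigma}\phi_\ell\Phi(x-x_\ell)+\theta\sum_qc_qe^{-i\kappa\hat x_q\cdot x}$$
vanishes at all lattice points of $\Omega_0$.

Consider the restrictions of $|w|^2$ to the axis-parallel segments crossing $\Omega_0$. They belong to finitely many analytic families, parametrized by the coefficients, the source positions and the segment. The parameter sets are compact and independent of $h$, so one bound $Z$ applies for all $h$.

Take $h$ so small that each coordinate interval of each cube contains more than $Z$ multiples of $h$. Applying the alternative in one coordinate after another gives $w\equiv0$ on $\Omega_0$. By analyticity, $w\equiv0$ on $\mathbb R^n\setminus\Sigma$. The singularities force $\phi=0$, and independence of plane waves then forces $c=0$. This contradicts the normalization. ∎

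## 4. A gradient inequality that holds up to infinity

In Sections 4–6 the variable $y$ ranges over $\mathcal Y$, and $\nabla_y$ is the gradient within $\mathcal Y$.

**Lemma 5.** Let $G$ be a nonzero complex polynomial map on $\mathbb C^N\times\mathcal Y$, and let $E=\|G\|^2$. There is a nonzero polynomial $\Delta$ on $\mathcal Y$ with the following property. For each compact $\Gamma\subset\{\Delta\ne0\}$ there are $\epsilon\in(0,1]$ and $C$ such that

$$\|\nabla_yE(z,y)\|\le C\|z\|\,\|\nabla_zE(z,y)\| \tag{3}$$

for all $z\in\mathbb C^N$ and $y\in\Gamma$ with $E(z,y)\le\epsilon$.

*Proof.* Discard the components $G_a$ that vanish identically. Let $Z_0\subset\mathbb P^N\times\mathcal Y$ be the union of the hyperplane at infinity and the closures of the sets $\{z_i=0\}$ and $\{G_a=0\}$.

By Hironaka's theorem [15], there are a smooth variety $X$ and a proper birational morphism $\pi:X\to\mathbb P^N\times\mathcal Y$ with two properties. It is an isomorphism outside $Z_0$, and $Z=\pi^{-1}(Z_0)$ is a divisor with simple normal crossings. The induced map $y:X\to\mathcal Y$ is proper.

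By generic smoothness [16, III.10.7], a morphism from a smooth complex variety to $\mathcal Y$ is a submersion at all points above some nonempty Zariski open set. Apply this to $X$ and to every intersection of components of $Z$. We obtain $\Delta\not\equiv0$ such that all these restrictions of $y$ are submersions above $\{\Delta\ne0\}$.

Let $\Gamma'\subset\{\Delta\ne0\}$ be a compact neighbourhood of $\Gamma$, and let $P\in X$ lie above $\Gamma'$. By the submersion property, there are holomorphic coordinates $(w_1,\dots,w_N,y)$ near $P$ with $w(P)=0$ and $Z=\{w_1\cdots w_s=0\}$. Here $s=0$ is allowed.

The functions $z_i$ and $G_a$ have zeros and poles only on $Z$. Each is therefore a nonvanishing holomorphic function times a monomial $w^\nu$, with $\nu\in\mathbb Z^s$. Let $\nu_a$ be the exponent of $G_a$. If $\xi$ is one of the vector fields $w_i\partial_{w_i}$ ($i\le s$) or $\partial_{y_l}$ of this chart, then near $P$ and off $Z$,

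$$|\xi z_i|\le C|z_i|,\qquad|\xi G_a|\le C|G_a|. \tag{4}$$

*Case 1: $0$ is a convex combination $\sum t_a\nu_a$.* This includes $s=0$. The product $\prod|G_a|^{t_a}$ is then bounded away from zero near $P$, and hence so is $E$.

*Case 2: $0$ is not in the convex hull of the $\nu_a$.* By separation, there is $\lambda\in\mathbb R^s$ with $\lambda\cdot\nu_a\ge2$ for all $a$. Put $\xi=\sum\lambda_iw_i\partial_{w_i}$.

The function $\xi G_a/G_a$ is holomorphic and equals $\lambda\cdot\nu_a$ at $P$. Since $\xi$ annihilates antiholomorphic functions, near $P$ we get
$$\operatorname{Re}\,\xi E=\sum_a|G_a|^2\operatorname{Re}(\xi G_a/G_a)\ge E.$$
As $\xi y=0$, the chain rule for Wirtinger derivatives gives $\xi E=\sum_i(\partial E/\partial z_i)\,\xi z_i$. By (4),

$$E\le C\|z\|\|\nabla_zE\|. \tag{5}$$

Next let $\xi_l$ be the vector field $\partial_{y_l}$ of the chart. By (4), $|\xi_lE|\le CE$. In the original coordinates,
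$$\xi_lE=\frac{\partial E}{\partial y_l}+\sum_i\frac{\partial E}{\partial z_i}\,\xi_lz_i.$$
Together with (4) and (5), this proves (3) near $P$ and off $Z$.

Finitely many of these neighbourhoods cover the compact preimage of $\Gamma'$. Choose $2\epsilon$ below the lower bounds from Case 1. Then (3) holds on $\{y\in\Gamma',\,E<2\epsilon\}\setminus Z_0$. The lemma follows by density and continuity. ∎

From now on, $\Delta$ is the polynomial given by Lemma 5 for our map $G$. The set $\Gamma\subset\{\Delta\ne0\}$ is compact and convex. Constants may depend on $\Gamma$, $G$, $\mu$ and $\sigma$.

## 5. Sweeps and runs

**Lemma 6.** Let $y\in\Gamma$ and $E(z,y)\le1$. Put $b=1+\|z\|^2$ and $s=\|z^+-z\|$. Then

$$E(z,y)-E(z^+,y)\ge\mu bs^2,\qquad s\le\mu^{-1/2},\qquad\|\nabla_zE(z,y)\|\le Cbs, \tag{6}$$

with $C$ independent of $z$.

*Proof.* The function $E$ is a sum of terms that each involve only one $\alpha_j$. Comparing each minimization with the zero step gives the first inequality. The second follows from the first.

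Since $G$ has degree two, $\|A_j\|^2\le Cb$. By (2) and the angle test,
$$\|\alpha_j^+-\alpha_j\|\ge\sigma\|g_j\|/(Cb).$$
This bounds $\nabla_\alpha E(z,y)$.

On the ball of radius $\mu^{-1/2}$ about $z$ we have $\|G\|\le Cb$, $\|\partial_zG\|^2\le Cb$ and $\|\partial_z^2G\|\le C$. So $\nabla_zE$ is $Cb$-Lipschitz there. Optimality in step 2 gives $\nabla_mE(z^+,y)=-2\mu b(m^+-m)$. Hence $\|\nabla_mE(z,y)\|\le Cbs$. ∎

**Lemma 7.** For each $\rho>0$ there are $\epsilon_\rho\in(0,1]$, $\vartheta\in[\frac12,1)$ and $c,C>0$ with the following property. Let $y\in\Gamma$, $\|z\|\le\rho$ and $E:=E(z,y)\le\epsilon_\rho$, and put $E_+=E(z^+,y)$. Then

$$E-E_+\ge cE^{2\vartheta},\qquad\|z^+-z\|\le C\big(E^{1-\vartheta}-E_+^{1-\vartheta}\big). \tag{7}$$

*Proof.* The Łojasiewicz gradient inequality [14] gives $E^\vartheta\le C\|\nabla_{(z,y)}E\|$, with $\vartheta<1$, near each zero of $E$. By compactness, it holds with uniform constants when $\|z\|\le\rho$, $y\in\Gamma$ and $E$ is small.

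With (3) and (6), this gives $E^\vartheta\le Cs$. Therefore
$$E-E_+\ge\mu s^2\ge c'sE^\vartheta\ge cE^{2\vartheta}.$$
If $E>0$, concavity gives $E^{1-\vartheta}-E_+^{1-\vartheta}\ge(1-\vartheta)E^{-\vartheta}(E-E_+)$, and the second inequality in (7) follows. If $E=0$, then $s=0$. ∎

**Proposition 8.** For each $\rho>0$ there are $K_1,C_*\ge1$ with the following property. Let $y^0,y^*\in\Gamma$, $\|z^0\|\le\rho$ and $G(z^0,y^0)=0$. Then every $K$-run with $K\ge K_1$ satisfies

$$\|z^K-z^0\|\le C_*\|y^*-y^0\|,\qquad\|z^k\|+kE_k\le C_*\quad\text{for all }k\ge0. \tag{8}$$

*Proof.* Put
$$\ell=\|y^*-y^0\|\le\operatorname{diam}\Gamma,\quad b_k=1+\|z^k\|^2,\quad s_k=\|z^{k+1}-z^k\|,\quad\tilde E_k=E(z^k,y^{k+1}).$$
Let $\epsilon$ be as in Lemma 5.

*Step 1: moving data.* We prove by induction that $\tilde E_k\le\epsilon$ for all $k<K$. Suppose this holds for all $k<r$, where $0\le r\le K$.

The function $E$ is convex in $y$. For $k<r$, convexity, (3), (6) and Young's inequality give

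$$\tilde E_k-E_k\le\frac\ell K\|\nabla_yE(z^k,y^{k+1})\|\le\frac{C\ell}{K}b_k^{3/2}s_k\le\frac\mu2b_ks_k^2+\frac{C_1\ell^2}{K^2}b_k^2 .$$

Also $E_{k+1}\le\tilde E_k-\mu b_ks_k^2$, and $E_0=0$. Summation gives, for each $i\le r$,

$$E_i+\frac\mu2\sum_{k<i}b_ks_k^2\le\frac{C_1\ell^2}{K^2}\sum_{k<i}b_k^2. \tag{9}$$

Moreover,
$$|b_{k+1}-b_k|\le(2\|z^k\|+s_k)s_k\le(2+\mu^{-1/2})\,b_k^{1/2}s_k.$$
By Cauchy–Schwarz and (9),

$$b_i^2\le2b_0^2+CK\sum_{k<i}b_ks_k^2\le2b_0^2+\frac{C_2}{K}\sum_{k<i}b_k^2 .$$

The discrete Gronwall inequality yields $b_i^2\le\bar b^2:=2(1+\rho^2)^2e^{C_2}$ for $i\le r$. This bound does not depend on $K$. Now (9) gives

$$E_i\le C_1\ell^2\bar b^2/K\qquad(i\le r). \tag{10}$$

Suppose $r<K$. Since $G$ is affine in $y$ with $\|\partial_yG\|\le Cb^{1/2}$, we have
$$\tilde E_r^{1/2}\le E_r^{1/2}+C\bar b^{1/2}\ell/K.$$
Thus $\tilde E_r\le\epsilon$ once $K_1$ is large enough, and the induction closes.

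The bounds above therefore hold with $r=K$. They give the second estimate in (8) for $k\le K$. They also give the first, because (9) implies
$$\sum_{k<K}s_k\le\Big(K\sum_{k<K}b_ks_k^2\Big)^{1/2}\le(2C_1/\mu)^{1/2}\,\bar b\,\ell .$$

*Step 2: fixed data.* Apply Lemma 7 with radius $\rho'=\bar b^{1/2}+1$. By (10), we can enlarge $K_1$ so that $E_K\le\epsilon_{\rho'}$ and $CE_K^{1-\vartheta}\le1$, with $C$ from (7). Induction and telescoping in (7) then give $\|z^k-z^K\|\le1$ for all $k\ge K$.

Also $E_k-E_{k+1}\ge cE_k^2$ for $k\ge K$. So $1/E_{k+1}\ge1/E_k+c$ as long as $E_{k+1}>0$. Together with $E_K\le C/K$, this bounds $kE_k$ independently of $k$ and $K$. ∎

## 6. Proof of Theorem 1

**(a)** By (R), the rational map $\mathcal F$ is a submersion into $\mathcal Y$ outside a proper algebraic subset of $\mathbb C^M$. Hence preimages of null sets under $\mathcal F$ are null.

In particular, $\Delta\circ\mathcal F$ is a nonzero rational function. Its zeros and poles form null sets both in $\mathbb C^M$ and in $\mathbb R^M$. The function $f\mapsto\Delta(f^\sharp)$ is a nonzero polynomial, so its zero set is null too.

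Now let $\Delta(y)\ne0$. The segment $[y^0,y]$ meets $\{\Delta=0\}$ only if $y^0$ belongs to
$$\{y+t(w-y):\ t\ge1,\ \Delta(w)=0\}.$$
This semialgebraic set has real dimension at most $2\dim_{\mathbb C}\mathcal Y-1$, so it is null. Hence almost every $m^0$ is admissible. Admissibility is an open condition, since the segment is compact.

**(b)** Apply Proposition 8 with $\Gamma=[y^0,f^\sharp]$. A run with $K\ge\max(K_1,C_*)$ is never interrupted. So there is a final run, and its parameter satisfies $K\le\bar K:=2\max(K_1,C_*)$.

Since the final run is not interrupted, $\|z^k\|\le K$ and $E_k\le K/k$. Lemma 7 therefore applies for all large $k$. By (7), the run has finite length, and its limit satisfies

$$\|z^k-z^*\|\le CE_k^{1-\vartheta}\quad\text{for large }k. \tag{11}$$

By continuity, $G(z^*,f^\sharp)=0$. By Lemma 4, every solution of the state equations has data in $\mathcal Y$, and $f^\sharp$ is the point of $\mathcal Y$ nearest to $f$. This proves the minimality statement.

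**(c)** Each run is either interrupted by step $\lceil K/\tau\rceil$ or satisfies $E(z^k,f^\sharp)\le\tau$ at that step. Summing over $K=1,2,4,\dots$ gives at most $4\bar K/\tau$ sweeps. The algebraic rate follows from (11) and $E_k\le K/k$.

Suppose that $m^*$ is nonresonant. Then $\mathcal F(m^*)=f^\sharp$ by (b). For $m$ near $m^*$, let $\alpha_j(m)=V^*\omega_j(m)$, where $\omega_j(m)$ solves the state equation. Since $G$ is affine in $(\alpha,y)$,
$$G(\alpha,m,y)=\Lambda(m)\big(\alpha-\alpha(m),\,y-\mathcal F(m)\big),$$
where $\Lambda(m)$ is linear and depends continuously on $m$.

The map $\Lambda(m)$ is injective. Indeed, for $(\dot\alpha,\dot y)$ in its kernel, put $\dot\omega_j=B\dot y_j+V\dot\alpha_j$. Then $(I-D_mT)\dot\omega_j=0$ and $\dot y_j=S\dot\omega_j$. So $\dot\omega_j$, $\dot y_j$ and $\dot\alpha_j$ all vanish.

As $G$ lies in the range of $\Lambda$, it follows that $\|\nabla_{(\alpha,y)}E\|=2\|\Lambda^*G\|\ge c\|G\|$. By (3), $E^{1/2}\le C\|\nabla_zE\|$ for $z$ near $z^*$ and $y=f^\sharp$. The proof of Lemma 7 now gives (7) and (11) with $\vartheta=\frac12$. This is R-linear convergence.

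**(d)** Choose $\delta_0$ so that the closed $\delta_0$-neighbourhood $\Gamma$ of $[y^0,f^\dagger]$ in $\mathcal Y$ avoids $\{\Delta=0\}$. This set is compact and convex. Since $f^\dagger\in\mathcal Y$, we have $\|f^\sharp-f^\dagger\|\le\delta$. So (b) applies with this $\Gamma$, and $\|z^*\|\le\bar K$ with $\bar K$ independent of $f$.

Apply Proposition 8 again, with $\rho=\bar K$, to auxiliary $K$-runs from $(z^*,f^\sharp)$ toward $f^\dagger$. For large $K$, their $K$-th iterates $\hat z_K$ satisfy
$$\|\hat z_K-z^*\|\le C\delta,\qquad E(\hat z_K,f^\dagger)\le C/K.$$
Any cluster point as $K\to\infty$ is a zero of $G(\cdot,f^\dagger)$ within distance $C\delta$ of $z^*$. ∎

**A variant that excludes resonance.** Add $M$ further blocks $\alpha_j$, namely the columns of an unknown matrix $Y$. Append the residual $(I-D_mT)Y-I$ to $G$, and start from $Y^0=(I-D_{m^0}T)^{-1}$.

The enlarged map still has degree two, is affine in each of the two groups of variables, and separates over the blocks. The map $\Lambda(m)$ remains injective. So Sections 4–6 apply unchanged, with a new $\Delta$.

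Every zero now has a nonresonant contrast. For admissible $m^0$, this variant therefore always converges R-linearly to a global minimizer of $\|\mathcal F(m)-f\|$. Its sweeps treat $J+M$ blocks instead of $J$.

## 7. Proof of Theorem 2

**(a)** Let $z$ be a stationary point with positive semidefinite Hessian. Put
$$r_j=m\odot u_j-\omega_j,\qquad r'_j=S\omega_j-f_j,\qquad p_j=\eta_{s,j}\overline{r_j}.$$
The matrix $\Pi=SB$ is an orthogonal projector, equal to zero for CSI. We have $\operatorname{range}V=\ker\Pi S\supset\ker S$ and $\Pi r'_j=0$.

Suppose $F(z)>0$, and fix $i$ with $(r_i,r'_i)\neq0$.

*First-order condition.* Stationarity in $\alpha_i$ says that
$$p_i^\top(D_mT-I)\phi+\eta_{d,i}(r'_i)^*S\phi=0\qquad\text{for all }\phi\in\ker\Pi S.$$
Hence
$$p_i=T(m\odot p_i)+S^\top c\qquad\text{for some }c\text{ with }\bar c\in\eta_{d,i}r'_i+\operatorname{range}\Pi.$$
If $p_i$ had at most $JQ$ nonzero entries, (U) would give $m\odot p_i=0$ and $c=0$. Then $p_i=0$, and also $r'_i=0$ because $r_i'\perp\operatorname{range}\Pi$. This is excluded. So there is a set $\Sigma$ of $JQ+1$ nodes on which $p_i$ has no zero.

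*Second-order condition.* For a direction $\zeta=(\dot\alpha,\dot m)$, write $\dot\omega_j=V\dot\alpha_j$. The quadratic term of $F(z+\zeta)$ is $\mathcal H(\zeta)=\|G'\zeta\|^2+\operatorname{Re}\mathcal Q(\zeta,\zeta)$. Here $G'=\partial_zG$, and $\mathcal Q$ is the complex bilinear form
$$\mathcal Q(\zeta,\zeta')=\sum_jp_j^\top\big(\dot m\odot T\dot\omega'_j+\dot m'\odot T\dot\omega_j\big).$$

Let $\zeta\in\ker G'$. Then $\mathcal H(\zeta)+\mathcal H(\sqrt{-1}\,\zeta)=0$, so $\mathcal H(\zeta)=0$. A vector at which a positive semidefinite form vanishes lies in its null space. Thus $\operatorname{Re}\mathcal Q(\zeta,\zeta')=0$ for all $\zeta'$, and by complex linearity $\mathcal Q(\zeta,\cdot)=0$. Varying $\dot\omega_i'\in\ker S$ and $\dot m'$ separately gives

$$T(p_i\odot\dot m)\in\operatorname{range}S^\top,\qquad\sum_jp_j\odot T\dot\omega_j=0\qquad(\zeta\in\ker G'). \tag{12}$$

*A kernel vector with $\dot m$ supported in $\Sigma$.* Define $\mathcal A:\mathbb C^M\to\mathbb C^{M+Q}$ by $\mathcal A\phi=((I-D_mT)\phi,S\phi)$. Let $\nu=\dim\ker\mathcal A$.

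If $\phi\in\ker\mathcal A$, the direction with $\dot\omega_i=\phi$ and all other components zero lies in $\ker G'$. By the second relation in (12), $T\phi$ vanishes on $\Sigma$.

The annihilator of $\operatorname{range}\mathcal A$ under the bilinear pairing has dimension $Q+\nu$. It contains $(T\phi,0)$ for every $\phi\in\ker\mathcal A$, because $(I-TD_m)T\phi=T(I-D_mT)\phi=0$. These vectors form a space of dimension $\nu$, because $\phi=D_mT\phi$.

Since they vanish on $\Sigma$, the condition $(\psi,0)\in\operatorname{range}\mathcal A$ imposes at most $Q$ linear equations on vectors $\psi$ supported in $\Sigma$. As $|\Sigma|>JQ$, there are $\dot m\ne0$ supported in $\Sigma$ and vectors $\dot\omega_j$ such that
$$\mathcal A\dot\omega_j=(\dot m\odot u_j,0)\qquad\text{for all }j.$$
Each $\dot\omega_j$ lies in $\ker S\subset\operatorname{range}V$, so this defines an element of $\ker G'$.

The first relation in (12) and condition (U) give $p_i\odot\dot m=0$. This contradicts the choice of $\Sigma$. Hence $F(z)=0$.

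**(b)** If $f\notin\mathcal Y$, then $F>0$ everywhere by Lemma 4. By (a), $F$ has no local minimizer, so its infimum is not attained.

A real polynomial has only finitely many critical values, by the semialgebraic Sard theorem. Let $c_*$ be the least critical value of $F$, or $+\infty$ if there is none. Then $c_*>\inf F$, so $\mathcal O=\{F<c_*\}$ is open and nonempty.

Start the original method at $z^0\in\mathcal O$, and suppose that $z^k\to z^*$. We show that $z^*$ is stationary, following the argument of [3]. The exact contrast update gives $\nabla_mF(z^*)=0$.

Suppose that $g_j^k\to g\ne0$ for some $j$. Then the Polak–Ribière coefficient tends to zero. Hence $v_j^k$ is bounded, and so $v_j^k\to g$. Exact line search gives
$$(v_j^k)^*\nabla_{\alpha_j}F(\alpha^{k+1},m^k)=0.$$
In the limit, $\|g\|^2=0$, a contradiction.

So $z^*$ is stationary. But $F(z^*)\le F(z^0)<c_*$, which is impossible. The method therefore does not converge.

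Finally, the limits of the method of [3] satisfy $F\le F(z^0)$ and $\|\nabla F\|_\infty\le\varepsilon$. A bounded sequence of such limits with $\varepsilon\to0$ would have a stationary cluster point with value below $c_*$. So these limits tend to infinity. ∎

## 8. Scope

- The results concern the discrete problem with complex contrast, as in [3]. They use the complex structure, and do not cover iterates constrained to be real.
- With finitely many data and a fine mesh, the contrast is not unique. Theorem 1(d) therefore measures the distance to the set of exact solutions, not to $m^\dagger$.
- The threshold $h_0$ is not explicit, and the constants in Theorem 1 depend on the mesh and on $m^0$. Condition (R) can be tested by one rank computation. We have not checked (R) or (U) for the particular mesh used in the experiments of [3].
- The abstract theorem of [3] covers every starting point and every $C^1$ objective that is bounded below. Our stronger conclusion uses the polynomial structure and genericity.
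- We do not claim that the open set in Theorem 2(b) contains the back-propagation initial guess.
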